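\documentclass[headsepline=true]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=1.15in,bottom=1.15in,left=1in,right=1in]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\title{On the zeros of Eisenstein series of real weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\SL}{\mathrm{SL}_2(\mathbb{Z})}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\FD}{\overline{\mathcal{F}}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\br}[2]{\langle\tfrac{#1}{#2}\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
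\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\maketitle
\begin{abstract}
We count the zeros of the holomorphic Eisenstein series of every real weight~$k$: in each translate of the standard fundamental domain if $k>2$, and in each Ford disc if $k\leq 2$. In weight one this answers a question of van Ittersum and Ringeling.
\end{abstract}

\section{Introduction}
For $\tau$ in the upper half plane $\HH$, $q=e^{2\pi\ii\tau}$ and a real number $k$, consider the Eisenstein series
\[
E_k(\tau):=1+c_k\sum_{n\geq1}\sigma_{k-1}(n)\,q^n,\qquad
c_k:=\frac{(2\pi)^ke^{-\pi\ii k/2}}{\zeta(k)\Gamma(k)}=\frac{1+e^{-\pi\ii k}}{\zeta(1-k)},
\]
where $\sigma_{k-1}(n)=\sum_{d\mid n}d^{k-1}$ and $c_k$ is extended to all $k\in\R$ by continuity. If $k\geq4$ is an even integer, $E_k$ is a modular form, and by a theorem of Rankin and Swinnerton-Dyer \cite{RSD70} each of its zeros is $\SL$-equivalent to a point of the unit circle. For other $k$ modularity is lost. The defect is a period function in the sense of Lewis and Zagier \cite{LZ01}, studied in detail by Bettin and Conrey \cite{BC13}.

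The zeros have been counted in two non-modular cases. For $k=2$ they were located in \cite{IJT14,WY14}; in particular, there is one in each Ford disc and there are no others \cite[Theorem~1.1]{IJT14}. Here the \emph{Ford disc} at a reduced fraction $\frac ac$ is the open disc in $\HH$ of diameter $c^{-2}$ touching $\R$ at $\frac ac$. For odd integers $k\geq3$, van Ittersum and Ringeling \cite{IR23} studied the weighted number $N_\lambda(E_k)$ of zeros in $\gamma\FD$, where $\FD$ is the closed standard fundamental domain, $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$ and $\lambda=-\frac dc\in\mathbb P^1(\Q)$. They found that it is $\frac k{12}$ rounded up or down, according to $k\bmod 12$ and the size of~$\lambda$.

Our main result covers all remaining real weights (note that $E_1=1$).

\begin{thm}\label{thm:1}
Let $k\in\R$.
\begin{enumerate}
\item[\upshape(i)] Suppose $k>2$ is not an even integer. Then all zeros of $E_k$ are simple, none of them is $\SL$-equivalent to a point of the unit circle, and $N_\lambda(E_k)$ is given by Table~\ref{tab:1} for all $\lambda\in\mathbb P^1(\Q)$. In particular,
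\[\Bigl|N_\lambda(E_k)-\frac k{12}\Bigr|<\frac56,\]
and the constant $\frac56$ is optimal.
\item[\upshape(ii)] If $0<k\leq2$ and $k\neq1$, then $E_k$ has exactly one zero in each Ford disc. These zeros are simple, and there are no others.
\item[\upshape(iii)] If $k\leq0$, then $E_k$ has no zeros.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\centering\def\arraystretch{1.2}
$\begin{array}{c|ccc}
k\bmod 12&\lambda\in(-\frac12,\frac12]&\lambda\in(-1,-\frac12]\cup(\frac12,1]&\lambda\in(-\infty,-1]\cup(1,\infty]\\\hline
(0,2)&0&0&0\\
(2,4)&1&0&0\\
(4,6)&1&1&0\\
(6,8)&0&0&1\\
(8,10)&0&1&1\\
(10,12)&1&1&1
\end{array}$
\caption{The value of $N_\lambda(E_k)-\lfloor k/12\rfloor$ for real $k>2$.}\label{tab:1}
\end{table}

From \cite{IR23} we take the idea of writing $E_k(\gamma\tau)$ as a sum over half of a lattice and following its argument along $\partial\FD$. There, the sum is approximated by its largest terms. This cannot work as $k$ approaches~$2$, where absolute convergence fails. We use instead that on $\partial\FD$ the lattice $\Z\tau+\Z$ is rhombic, so that the half-lattice is the union of two cones, symmetric about the two diagonals. The sum over each cone is real after a rotation, and we prove that one of the two is \emph{positive} for all $k>2$. The count then follows without error terms.

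The same method applies to the series with real coefficients
\[\GG_k(\tau):=\tfrac12\zeta(1-k)+\sum_{n\geq1}\sigma_{k-1}(n)\,q^n\qquad(k\neq0),\]
which is related to $E_k$ by
\begin{equation}\label{eq:EG}
E_k=c_k\GG_k+\tfrac12(1-e^{-\pi\ii k}).
\end{equation}
The second half of the next result confirms the values conjectured in \cite[Table~2]{IR23}.

\begin{thm}\label{thm:2}
If $k>2$ is not an even integer and $\lambda\notin\{0,\pm1,\infty\}$, then
\[N_\lambda(\GG_k)=\tfrac12\bigl(N_\lambda(E_k)+N_{-\lambda}(E_k)\bigr).\]
If $k\geq3$ is an odd integer, this also holds for $\lambda=\pm1$, and $N_0(\GG_k)=0$.
\end{thm}

In weight one two constant terms are in use. With $d(n)=\sigma_0(n)$, we write
\[\GG_1=-\tfrac14+\sum_{n\geq1}d(n)\,q^n,\qquad \GG_1^+:=\tfrac14+\sum_{n\geq1}d(n)\,q^n.\]
The second series is the one called $\GG_1$ in \cite{IR23}. That paper poses the distribution of its zeros as an open problem, and leaves undecided whether its counting function is piecewise constant in~$\lambda$. We answer both questions for both series.

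\begin{thm}\label{thm:3}
All zeros of $\GG_1$ and $\GG_1^+$ are simple and lie in Ford discs. Each Ford disc contains exactly one zero of $\GG_1$. The Ford disc at $\frac ac$ contains no zero of $\GG_1^+$ if $|c|=1$, exactly two if $|c|=2$, and exactly one if $|c|\geq3$.
\end{thm}

\begin{thm}\label{thm:4}
Let $f\in\{\GG_1,\GG_1^+\}$. Then $N_\lambda(f)\leq1$ for all $\lambda$. Every non-empty open interval contains rationals $\lambda$ with $N_\lambda(f)=0$ as well as rationals $\lambda$ with $N_\lambda(f)=1$.
\end{thm}

The reason for this behaviour is that the position of the zero within its Ford disc is governed by a cotangent sum whose graph is dense in the plane.

\begin{remark}\mbox{}
\begin{enumerate}
\item[(i)] The table in \cite[Theorem~1.1]{IR23} is phrased in terms of $|\lambda|$. For odd $k$ it agrees with Table~\ref{tab:1}, except at $\lambda=-\frac12$ for $k\equiv3,9\bmod12$ and at $\lambda=-1$ for $k\equiv5,7\bmod12$, where it has to be corrected. Likewise, the equality $N_\lambda(\GG_k)=N_\lambda(E_k)$ of \cite[Theorem~1.3]{IR23} fails at $\lambda=\pm\frac12$ for $k\equiv3,9\bmod12$. In these cases $\GG_k$ has zeros on the line $\Re\tau=\frac12$, which separates the domains with parameters $\lambda$ and $-\lambda$, whereas $E_k$ has none there.
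\item[(ii)] For $0<k<2$, $k\neq1$, Theorem~\ref{thm:1} gives $N_\infty(E_k)=0$ and $\sum_{n\in\Z}N_{\lambda+n}(E_k)=1$ for $\lambda\in\Q$. So Table~\ref{tab:1} is false for each such $k$. In this range we have no closed formula for the individual numbers $N_\lambda(E_k)$.
\end{enumerate}
\end{remark}

Section~\ref{sec:large} treats the weights $k>2$ and contains the proofs of Theorem~\ref{thm:1}(i) and Theorem~\ref{thm:2}. The other statements are proven in Section~\ref{sec:small}.

\section{Zeros in weight greater than two}\label{sec:large}
\subsection{Preliminaries}
\paragraph{The counting function}
Let $\FD=\{\tau\in\HH:|\tau|\geq1,\ |\Re\tau|\leq\frac12\}$ and $\rho=e^{2\pi\ii/3}$. The positively oriented boundary of $\FD$ consists of three \emph{edges}: the left side $\LL$, the arc $\CC$ from $\rho$ to $\rho+1$, and the right side $\RR$. For a holomorphic function $f$ of $q$ in the unit disc, $N_\lambda(f)$ is the number of zeros of $f(\gamma\tau)$ in $\FD$, counted with multiplicity and with weight $\frac16$ at the two corners, $\frac12$ elsewhere on the boundary, and $1$ in the interior. If $\lambda=\infty$, we add the order of $f$ at $q=0$.

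The neighbours of $\gamma\FD$ across $\gamma\LL$, $\gamma\CC$ and $\gamma\RR$ have parameters $\lambda+1$, $-1/\lambda$ and $\lambda-1$. If $f$ has real coefficients, the reflection $\tau\mapsto-\overline\tau$ shows that $N_\lambda(f)=N_{-\lambda}(f)$.

Throughout, we choose $\gamma$ with $c<0$ if $\lambda\in\Q$, and $\gamma=1$ if $\lambda=\infty$. Powers are taken with the principal branch.

\paragraph{Lattice sums}
In this section $k>2$. By the Lipschitz formula
\begin{equation}\label{eq:Lip}
\sum_{j\in\Z}(w+\ii j)^{-k}=\frac{(2\pi)^k}{\Gamma(k)}\sum_{n\geq1}n^{k-1}e^{-2\pi nw}\qquad(\Re w>0),
\end{equation}
$\zeta(k)E_k(\tau)$ is the sum of $\mu^{-k}$ over the non-zero $\mu\in\Z\tau+\Z$ with $0\leq\arg\mu<\pi$; compare \cite{GKZ06}. Make $\Z\tau+\Z$ a totally ordered group by declaring
\[m\tau+n\succ0\quad\Longleftrightarrow\quad m\lambda'+n>0\ \text{ for all real $\lambda'<\lambda$ sufficiently close to $\lambda$},\]
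where for $\lambda=\infty$ we mean all sufficiently large $\lambda'$. Equivalently, $\mu\succ0$ if $\alpha\leq\arg\mu<\alpha+\pi$, where $\alpha=\arg(c\tau+d)\in(-\pi,0]$. As $\Z\gamma\tau+\Z=(c\tau+d)^{-1}(\Z\tau+\Z)$, we obtain
\begin{equation}\label{eq:F}
F(\tau):=\zeta(k)\,(c\tau+d)^{-k}E_k(\gamma\tau)=\sum_{\mu\succ0}\mu^{-k}.
\end{equation}
For $\lambda\in\Q$, let $\succ^+$ be the order defined with $\lambda'>\lambda$ instead, and let $F^+$ be the corresponding sum. This replaces the ray through $c\tau+d$ by its opposite. Hence,
\begin{equation}\label{eq:Ft}
(1-t)F(\tau)+tF^+(\tau)=\zeta(k)\,(c\tau+d)^{-k}E_{k,t}(\gamma\tau),\qquad E_{k,t}:=E_k+t(e^{-\pi\ii k}-1).
\end{equation}
Note that $E_{k,1/2}=c_k\GG_k$. For $\tau\in\FD$ we have
\begin{equation}\label{eq:norm}
|m\tau+n|^2\geq m^2-|mn|+n^2\geq\tfrac34\max(m^2,n^2).
\end{equation}
So $F$ and $F^+$ tend to $\zeta(k)$ as $\Im\tau\to\infty$ in $\FD$, locally uniformly in $k$.

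\paragraph{Variation of the argument}
A \emph{guide} for a continuous function $f$ on an arc is a continuous real function $\vartheta$ with $\Re(e^{-\ii\vartheta}f)>0$ on that arc. For $x\notin\frac12+\Z$, let $\langle x\rangle\in(-\frac12,\frac12)$ be congruent to $x$ modulo~$1$.

\begin{lem}\label{lem:VOA}
Let a closed curve consist of consecutive arcs $\mathcal S_j$, $j\in\Z/n\Z$, where $\mathcal S_j$ runs from $p_{j-1}$ to $p_j$. If $f$ has a guide $\vartheta_j$ on each $\mathcal S_j$, then its winding number around $0$ equals
\[\sum_j\frac{\vartheta_j(p_j)-\vartheta_j(p_{j-1})}{2\pi}+\sum_j\Bigl\langle\frac{\vartheta_{j+1}(p_j)-\vartheta_j(p_j)}{2\pi}\Bigr\rangle.\]
\end{lem}
\begin{proof}
On $\mathcal S_j$ a continuous argument of $f$ is $\vartheta_j+\delta_j$ with $|\delta_j|<\frac\pi2$. At $p_j$ the difference $\delta_j-\delta_{j+1}$ lies in $(-\pi,\pi)$ and is congruent to $\vartheta_{j+1}-\vartheta_j$ modulo $2\pi$. Now add up the variations.
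\end{proof}
We call the terms of the second sum \emph{jumps}.

\subsection{Positivity of sums over cones}
Put
\[M_k:=\sum_{r\geq3}(r-1)(r/2)^{-k}=2^k\bigl(\zeta(k-1)-\zeta(k)\bigr)-1.\]
This is decreasing in $k$, and $M_3<2.55$, $M_4<0.92$, $M_5<0.46$.

\begin{prop}\label{prop:cone}
Let $k>2$ and $y>0$. Let $K$ be a set of points $\frac r2+\ii ly$, with integers $r\equiv l\bmod2$ and $|l|<r$. Assume that $1\in K$, and that $\frac r2+\ii ly\in K$ implies $\frac r2+\ii l'y\in K$ whenever $|l'|\leq|l|$ and $l'\equiv l\bmod2$. Then $\sum_{\mu\in K}\mu^{-k}$ is real and positive.
\end{prop}
\begin{proof}
The sum is real because $K=\overline K$. Call the points with a given $r$ the $r$th row. The first row is empty, the second is $\{1\}$, and the $r$th has at most $r-1$ points. So the sum is at least $1-M_k$, which settles the case $k\geq4$.

Let $3\leq k<4$. With $\varphi=\arg\mu$ we have $\Re\mu^{-k}=(\Re\mu)^{-k}\cos^k\varphi\cos k\varphi$. The derivative of $\cos^k\varphi\cos k\varphi$ is $-k\cos^{k-1}\varphi\,\sin(k+1)\varphi$, so its minimum for $|\varphi|<\frac\pi2$ is
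\[-\cos^{k+1}\tfrac\pi{k+1}\geq-\cos^5\tfrac\pi5>-0.35.\]
Hence the sum is at least $1-0.35M_3>0$.

Finally, let $2<k<3$. Then $\Re\mu^{-k}$ is positive for $|\varphi|<\frac\pi{2k}$ and negative for $\frac\pi{2k}<|\varphi|<\frac\pi2$. So if a row of $K$ contains a term with negative real part, then all points further out on the same vertical line have this property too. The $r$th row therefore contributes at least $\min(0,T_r)$, where by \eqref{eq:Lip}, with $t=\pi/y$,
\[T_r:=\sum_{l\equiv r\,(2)}\bigl(\tfrac r2+\ii ly\bigr)^{-k}=\frac{t^k}{\Gamma(k)}\sum_{n\geq1}(-1)^{nr}n^{k-1}e^{-nrt/2}.\]
For even $r$ this is positive. For $0<x<1$ we have $\sum_{n\geq1}n^2(-x)^n=-x(1-x)/(1+x)^3\geq-x$, and hence
\[\sum_{n\geq1}n^{k-1}(-x)^n=\frac1{\Gamma(3-k)}\int_0^\infty v^{2-k}\sum_{n\geq1}n^2(-xe^{-v})^n\dd v\geq-x.\]
It follows that the sum over $K$ is at least
\[1-\frac{t^k}{\Gamma(k)}\sum_{r\geq3\text{ odd}}e^{-rt/2}=1-\frac{t^{k-1}e^{-t}}{\Gamma(k)}\cdot\frac{t}{2\sinh(t/2)}.\]
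This is positive, because $t<2\sinh\frac t2$ and $\Gamma(k)\geq\int_t^\infty v^{k-1}e^{-v}\dd v\geq t^{k-1}e^{-t}$.
\end{proof}

On $\LL$, $\CC$ and $\RR$ the lattice $\Z\tau+\Z$ has a basis of two vectors of equal length, namely $\{\tau,\tau+1\}$, $\{1,\tau\}$ and $\{\tau-1,\tau\}$ respectively. Up to sign, the diagonals of the rhombus they span are
\[\{1,2\tau+1\}\ \text{on }\LL,\qquad\{\tau-1,\tau+1\}\ \text{on }\CC,\qquad\{1,2\tau-1\}\ \text{on }\RR.\]
On each edge we choose signs and names $\nu,\nu'$ for the two diagonals such that $0\prec\nu\prec\nu'$. The resulting $\nu$ is listed in Table~\ref{tab:2}.

\begin{lem}\label{lem:edge}
On each edge, $F=P\nu^{-k}+Q\nu'^{-k}$ with real functions $P>0$ and $Q$. Consequently:
\begin{enumerate}
\item[\upshape(i)] if $k$ is not an even integer, then $-k\arg\nu'\pm\frac\pi2$ is a guide for $F$, for a sign depending only on $k$, $\nu$ and $\nu'$;
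\item[\upshape(ii)] if $k$ is an odd integer, then $-k\arg\nu$ is a guide for $F$.
\end{enumerate}
The same holds for $F^+$, with the diagonals chosen according to $\succ^+$.
\end{lem}
\begin{proof}
The lattice consists of the points $\mu=\frac12(r\nu+l\nu')$ with $r\equiv l\bmod2$, and $\nu'/\nu=\pm2\ii y$ for some $y>0$. Put $\mu^*=\frac12(r\nu-l\nu')$. The set of $\mu\succ0$ is the disjoint union of
\[K=\{\mu\succ0:\mu^*\succ0\}=\{\mu:r\nu\succ|l|\nu'\}\qquad\text{and}\qquad K'=\{\mu\succ0:-\mu^*\succ0\}.\]
As $0\prec\nu\prec\nu'$, the points of $K$ have $r>|l|$, and $\nu^{-1}K$ satisfies the hypotheses of Proposition~\ref{prop:cone}. So $P=\sum_{\mu\in K}(\mu/\nu)^{-k}$ is positive. The set $\nu'^{-1}K'$ is closed under complex conjugation, so $Q=\sum_{\mu\in K'}(\mu/\nu')^{-k}$ is real. The branches are compatible, because the arguments of two positive lattice points differ by less than $\pi$. This proves the first claim.

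Now $\Im(\nu'^kF)=\pm(2y)^kP\sin\frac{\pi k}2$, which gives (i). For odd $k$ we have $\Re(\nu^kF)=P$, which gives (ii). The argument for $F^+$ is identical.
\end{proof}

\begin{table}[ht]
\centering\def\arraystretch{1.3}
$\begin{array}{c|ccc|c}
\lambda&\LL&\CC&\RR&\text{sum of the jumps for odd }k\\\hline
(-\infty,-1]&1&-\tau-1&1&\br k3-\br{5k}{12}\\
(-1,-\frac12]&-2\tau-1&\tau+1&1&\br k4-\br{5k}{12}+\br k{12}\\
(-\frac12,0]&2\tau+1&\tau+1&1&-\br k4+2\br k{12}\\
(0,\frac12]&1&1-\tau&1-2\tau&2\br k{12}-\br k4\\
(\frac12,1]&1&1-\tau&2\tau-1&\br k{12}-\br{5k}{12}+\br k4\\
(1,\infty]&1&\tau-1&1&-\br{5k}{12}+\br k3
\end{array}$
\caption{The diagonal $\nu$ on each edge.}\label{tab:2}
\end{table}

\subsection{Zeros of the Eisenstein series \texorpdfstring{$E_k$}{Ek}}
\begin{prop}\label{prop:count}
If $k>2$ is not an even integer, then $F$ has no zeros on $\partial\FD$, and $N_\lambda(E_k)$ is given by Table~\ref{tab:1}.
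\end{prop}
\begin{proof}
The first claim follows from Lemma~\ref{lem:edge}(i). Cut off $\FD$ at a height above which $\Re F>0$; this height can be chosen locally uniformly in $k$. By the argument principle, $N_\lambda(E_k)$ is constant as $k$ varies between two consecutive even integers. So we may assume that $k$ is an odd integer.

Apply Lemma~\ref{lem:VOA} with the guides $-k\arg\nu$ on the edges and $0$ on the top. Along $\LL$ and $\RR$ the argument of $\nu$ is constant, and along $\CC$ it decreases by $\frac\pi6$. So $N_\lambda(E_k)$ is $\frac k{12}$ plus the sum of the jumps, which is recorded in Table~\ref{tab:2}. For example, if $\frac12<\lambda\leq1$, then $\frac1{2\pi}\arg\nu$ is $0$ on $\LL$, runs from $-\frac1{12}$ to $-\frac16$ on $\CC$, and is $\frac14$ on $\RR$.

The jumps depend only on $k\bmod12$. For $k=1,3,5,7,9,11$, the expression ``$\frac k{12}$ plus the jumps'' takes the values $0,0,0,1,1,1$ in the first and last row, $0,0,1,0,1,1$ in the second and fifth row, and $0,1,1,0,0,1$ in the two middle rows. These are the columns of Table~\ref{tab:1}.
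\end{proof}

\begin{prop}\label{prop:simple}
If $k>2$ is not an even integer, then all zeros of $E_k$ are simple.
\end{prop}
\begin{proof}
For $k<14$ this follows from $N_\lambda(E_k)\leq1$. Let $k>14$, and choose $\varepsilon=\pm1$ with $\varepsilon\tau\succ0$. Consider the rays $\arg\tau=\theta$, with $\frac\pi3<\theta<\frac{2\pi}3$, on which $(\varepsilon\tau)^{-k}>0$. They are spaced at angles $\frac{2\pi}k$, so there is at least one.

In $\FD$ both numbers $|\tau\pm1|$ are at least $|\tau|$, and one of them is at least $\sqrt2$. As $F/\zeta(k)$ is the sum \eqref{eq:F} restricted to primitive $\mu$, the bound \eqref{eq:norm} shows that on our rays in $\FD$
\[\frac{\Re F}{\zeta(k)}\geq1+|\tau|^{-k}-|\tau|^{-k}-2^{-k/2}-\sum_{r\geq2}4r\bigl(\tfrac34r^2\bigr)^{-k/2}>0.\]

The rays cut the truncated domain into pieces. Apply Lemma~\ref{lem:VOA} to one piece, with the guide $0$ on the rays and the top, and the guides of Lemma~\ref{lem:edge}(i) on the edges. Only the guide on $\CC$ is non-constant, and it increases by at most $\pi$. If a part of a vertical side does not end at $\rho$ or $\rho+1$, the jumps at its two ends cancel. Since no piece contains both $\rho$ and $\rho+1$, at most three jumps remain. So the piece contains fewer than $\frac12+\frac32=2$ zeros, counted with multiplicity.
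\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}(i)]
The upper unit semicircle is a union of three $\SL$-translates of edges, so the result follows from Propositions~\ref{prop:count} and~\ref{prop:simple}. The bound $\frac56$ is read off from Table~\ref{tab:1}. It is approached for $\lambda=0$ as $k$ decreases to $2$.
\end{proof}

\subsection{Zeros of the series \texorpdfstring{$\GG_k$}{Gk}}
\begin{lem}\label{lem:homotopy}
Suppose $k>2$ is not an even integer. Let $\Lambda$ be $\{\pm\frac12\}$, or $\{0,\pm1,\infty\}$, or a single point outside these two sets. Then $\sum_{\lambda\in\Lambda}N_\lambda(\GG_k)=\sum_{\lambda\in\Lambda}N_\lambda(E_k)$.
\end{lem}
\begin{proof}
Let $\Omega$ be the image in the $q$-disc of the union of all $\gamma\FD$ with parameter in $\Lambda$, together with $q=0$ if $\infty\in\Lambda$. Its boundary comes from the following edges:
\begin{itemize}
\item if $\Lambda=\{\pm\frac12\}$, from $\LL,\CC$ for $\lambda=\frac12$ and $\CC,\RR$ for $\lambda=-\frac12$;
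\item if $\Lambda=\{0,\pm1,\infty\}$, from $\LL$ for $\lambda=1$ and $\RR$ for $\lambda=-1$;
\item otherwise, from all three edges.
\end{itemize}
On each of these edges the orders $\succ$ and $\succ^+$ select the same pair $(\nu,\nu')$. So $F$ and $F^+$ have a common guide there, and by \eqref{eq:Ft} no $E_{k,t}$ with $0\leq t\leq\frac12$ vanishes on $\partial\Omega$. As $F,F^+\to\zeta(k)$, the zeros also stay away from the rational cusp of $\Omega$. Hence the number of zeros of $E_{k,t}$ in $\Omega$, which is $\sum_{\lambda\in\Lambda}N_\lambda(E_{k,t})$, does not depend on $t$.
\end{proof}

\begin{lem}\label{lem:arc}
For odd $k\geq3$ we have $2N_1(\GG_k)\geq N_1(E_k)+N_{-1}(E_k)$.
\end{lem}
\begin{proof}
For $k=3$ the right-hand side is $0$. Let $k\geq5$ and $\lambda=1$. As $k$ is odd, the two boundary rays cancel in $F+F^+$, so
\[g(\theta):=\tfrac12e^{\ii k\theta/2}(F+F^+)(e^{\ii\theta})=\sum_{m+n>0}\bigl(me^{\ii\theta/2}+ne^{-\ii\theta/2}\bigr)^{-k}.\]
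This function is real, and each of its zeros in $(\frac\pi3,\frac{2\pi}3)$ contributes at least $\frac12$ to $N_1(\GG_k)$. We count sign changes, as in \cite{RSD70}.

The terms with $mn=0$ add up to $2\zeta(k)\cos\frac{k\theta}2$. For $\frac\pi3\leq\theta\leq\frac{2\pi}3$ we have $|me^{\ii\theta/2}+ne^{-\ii\theta/2}|\geq\frac12(|m|+|n|)$. So the terms with $mn>0$ contribute at most $1+M_k$ in absolute value, and those with $mn<0$ at most $M_k$. As $1+2M_5<2$, the sign of $g(2\pi j/k)$ is $(-1)^j$ for all integers $j$ with $\frac k6\leq j\leq\frac k3$.

On $\LL$ both orders give $\nu=1$. So $\Re(F+F^+)(\rho)>0$, and $g(\frac{2\pi}3)$ has the sign of $\cos\frac{k\pi}3$. At $\theta=\frac\pi3$ the lattice is hexagonal, and the domain of summation consists of two rays and three congruent open sectors. Thus
\[g(\tfrac\pi3)=2\zeta(k)\cos\tfrac{k\pi}6+\bigl(1+2\cos\tfrac{k\pi}3\bigr)Y,\qquad Y=\sum_{m,n\geq1}\bigl(me^{\ii\pi/6}+ne^{-\ii\pi/6}\bigr)^{-k}.\]
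Here $Y>0$ by Proposition~\ref{prop:cone}, and $Y\leq3^{-k/2}(1+M_k)<0.1$. With $p=\lfloor\frac k{12}\rfloor$ we obtain:
\[\def\arraystretch{1.15}
\begin{array}{c|cccccc}
k\bmod12&1&3&5&7&9&11\\\hline
\text{sign of }g(\pi/3)&+&-&-&-&-&+\\
\text{first }j&2p+1&2p+1&2p+1&2p+2&2p+2&2p+2\\
\text{last }j&4p&4p+1&4p+1&4p+2&4p+3&4p+3\\
\text{sign of }g(2\pi/3)&+&-&+&+&-&+\\\hline
\text{sign changes}&2p&2p&2p+1&2p+1&2p+2&2p+2
\end{array}\]
By Table~\ref{tab:1}, the last row equals $N_1(E_k)+N_{-1}(E_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Since $N_\lambda(\GG_k)=N_{-\lambda}(\GG_k)$, the first statement follows from Lemma~\ref{lem:homotopy}. Now let $k\geq3$ be odd. By \cite[Theorem~1.4]{IR23}, $N_\infty(\GG_k)$ equals $\lceil\frac k6\rceil$ if $k\equiv3,5,11\bmod12$ and $\lfloor\frac k6\rfloor$ otherwise. By Table~\ref{tab:1} this is $N_\infty(E_k)+N_0(E_k)$. So Lemma~\ref{lem:homotopy} gives
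\[N_0(\GG_k)+2N_1(\GG_k)=N_1(E_k)+N_{-1}(E_k).\]
Hence $N_0(\GG_k)=0$, and equality holds in Lemma~\ref{lem:arc}.
\end{proof}

\section{Zeros in weight at most two}\label{sec:small}
\subsection{Preliminaries}
The number $e^{\pi\ii k/2}c_k$ is real. So by \eqref{eq:EG}, either $E_k=1$, or
\begin{equation}\label{eq:beta}
E_k=c_k(\GG_k+\ii\beta_k)\quad\text{with }c_k\neq0\text{ and }\beta_k\in\R.
\end{equation}
It is therefore the real part of $\GG_k$ that we need to control.

\paragraph{Coordinates at a cusp}
For $\lambda\in\Q$ write
\[\tau=\lambda+\ii u,\qquad u=x+\ii v,\qquad\text{so that}\qquad x=\Im\tau,\qquad\gamma\tau=\frac ac+\frac{\ii}{c^2u}.\]
The Ford disc at $\frac ac$ corresponds to $x>1$. It is the only Ford disc which meets $\gamma\FD$. Every point of $\HH$ has imaginary part at least $\frac12\sqrt3$, or has $x\geq\frac12\sqrt3$ at some rational cusp.

\paragraph{Expansion at a cusp}
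Let $\overline B_p$ be the periodic Bernoulli functions. Let $\saw t=\overline B_1(t)$ for $t\notin\Z$, and $\saw t=0$ for $t\in\Z$. For $k>0$ put $\eta=\sin\frac{\pi k}2$ and
\[W_k(\lambda):=\sum_{m\geq1}\frac{\saw{m\lambda}}{m^k}\quad(\lambda\in\Q),\qquad V_p(t):=\frac1{p!}\sum_{m\geq1}\frac{\overline B_p(mt)}{m^{k+p-1}}\quad(t\in\R,\ p=2,3).\]
The first series converges because its numerators are periodic with mean zero. For $\lambda\in\R$ and $x>0$ define
\begin{align*}
h_k(u)&:=\zeta(k)u^k+\frac{2\eta\,\zeta(k-1)}{k-1}\,u,\\
R_{k,\lambda}(u)&:=-\frac{2k\eta V_2(\lambda)}u-\frac{2\ii k(k+1)\eta V_3(\lambda)}{u^2}+k(k+1)(k+2)\,u^k\sum_\pm\int_0^\infty\frac{V_3(\pm\lambda-t)}{(t\pm\ii u)^{k+3}}\dd t.
\end{align*}
The singularities of $h_k$ at $k=1,2$ are removable. In particular, with $\gamma_0$ Euler's constant,
\[h_1(u)=u(\log u-L),\qquad L:=\log2\pi-\gamma_0=1.26066\ldots\]
The next lemma is a version, with explicit remainder, of a classical expansion going back to Wigert \cite{Wig16} and Estermann \cite{Est30}; see also \cite{BC13}.

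\begin{lem}\label{lem:expansion}
For $k>0$ and $\lambda\in\Q$,
\[\frac{(2\pi)^k}{\Gamma(k)|c|^k}\,\GG_k(\gamma\tau)=h_k(u)+R_{k,\lambda}(u)+2\ii\eta W_k(\lambda).\]
\end{lem}
\begin{proof}
Both sides are holomorphic in $k$ for $\Re k>0$, so we may assume $k>2$. As $c\tau+d=-\ii|c|u$, by \eqref{eq:Ft} the left-hand side is $\frac12u^k(F+F^+)$.

In $F$ and $F^+$, the terms with $m=0$ add up to $\zeta(k)$. Those with a given $m\neq0$ add up to $\sum_{j\geq0}(U+\xi+j)^{-k}$, where $U=\ii mu$ and $\xi\in[0,1]$ is congruent to $m\lambda$ modulo $1$. If $m\lambda\in\Z$, then one of $F,F^+$ has $\xi=0$ and the other has $\xi=1$. By the Euler--Maclaurin formula, this sum equals
\[\frac{U^{1-k}}{k-1}-\frac{B_1(\xi)}{U^k}+\frac{kB_2(\xi)}{2U^{k+1}}-\frac{k(k+1)B_3(\xi)}{6U^{k+2}}+\frac{k(k+1)(k+2)}6\int_0^\infty\frac{\overline B_3(\xi-t)}{(U+t)^{k+3}}\dd t.\]
Averaging over $F$ and $F^+$ replaces $B_1(\xi)$ by $\saw{m\lambda}$. Now replace $t$ by $|m|t$ and sum over $m\neq0$, using $(\pm\ii u)^{-\sigma}=e^{\mp\pi\ii\sigma/2}u^{-\sigma}$.
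\end{proof}

The term $2\ii\eta W_k(\lambda)$ can be large, but it is a purely imaginary constant. This is what allows estimates that are uniform in the cusp.

\subsection{Estimates for the real part}
In this subsection $0<k\leq2$. We put $s=k-1$ and $Z=s\zeta(k)$, with $Z=1$ if $k=1$.

\begin{lem}\label{lem:h}
Let $\frac12\sqrt3\leq x\leq1$. Then $\Re h_k(u)\leq h_k(x)-Z(|u|^k-x^k)$. Moreover,
\[Z\geq\tfrac12,\quad h_k(x)\leq-0.43-\tfrac k2\quad(0<k<1),\qquad Z\geq1,\quad h_k(x)\leq-1.19\quad(1\leq k\leq2).\]
\end{lem}
\begin{proof}
By continuity we may assume $0<|s|<1$. For $\sigma>-1$, $\sigma\neq1$, the Euler--Maclaurin formula gives
\begin{equation}\label{eq:zeta}
\zeta(\sigma)=\frac{(\sigma+2)(\sigma+3)}{12(\sigma-1)}-\frac{\sigma(\sigma+1)(\sigma+2)}6\int_1^\infty\frac{\overline B_3(t)}{t^{\sigma+3}}\dd t.
\end{equation}
The integral is positive, because $\overline B_3$ is odd and is positive on $(0,\frac12)$. Taking $\sigma=k$ gives $Z\geq\frac12$ for $k<1$. For $k>1$ we have $\zeta(k)>\frac1s$, so $Z\geq1$. Taking $\sigma=k$ and $\sigma=s$, we find
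\[h_k(1)\leq\frac1s+\frac{7+s}{12}-\frac\eta{1-s^2}\cdot\frac{(1+s)(2+s)(3+s)}{6s}.\]
The product formula for $\eta=\cos\frac{\pi s}2$ shows that
\begin{equation}\label{eq:cos}
1-\frac{s^2}4\leq\frac\eta{1-s^2}=\prod_{n\geq1}\Bigl(1-\frac{s^2}{(2n+1)^2}\Bigr)\leq1.
\end{equation}
For $s<0$ the upper bound yields $h_k(1)\leq-\frac54-\frac{11}{12}s-\frac16s^2\leq-\frac12-\frac7{12}k$. For $s>0$ we use the lower bound. This adds $\frac s{24}(1+s)(2+s)(3+s)\leq\frac14s+\frac34s^2$ to the middle expression, so that $h_k(1)\leq-\frac54$. The bounds for $h_k(x)$ now follow from
\[h_k(x)=x\Bigl(h_k(1)+Z\,\frac{x^s-1}s\Bigr)\leq x\bigl(h_k(1)-Z(1-x)\bigr).\]

Finally, let $v\geq0$ and $\varphi=\arg u$. As $\frac1s\sin s\varphi\geq\sin\varphi$,
\[\partial_v\Re h_k(u)=-k\zeta(k)|u|^s\sin s\varphi\leq-kZ|u|^s\sin\varphi=-Z\,\partial_v|u|^k.\]
Integrating gives the first claim, both sides of which are even in $v$.
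\end{proof}

\begin{lem}\label{lem:strip}
For $\lambda\in\R$ and $\frac12\sqrt3\leq x\leq1$ we have $\Re(h_k+R_{k,\lambda})(u)<0$. If $k=1$, this real part is less than $-0.85$.
\end{lem}
\begin{proof}
From $\overline B_2\geq-\frac1{12}$ and $|\overline B_3|\leq\frac{\sqrt3}{36}$ we get $V_2\geq-\frac1{24}\zeta(k+1)$ and $|V_3|\leq D:=\frac{\sqrt3}{216}\zeta(k+2)$. Put $J=\int_\R(1+t^2)^{-(k+3)/2}\dd t$, so that $J\leq2$, and $J\leq\frac\pi2$ if $k\geq1$. For all $x>0$, the first term of $R_{k,\lambda}$ has real part at most $A/x$. The second and third terms have absolute value at most $B/x^2$ and $C|u|^kx^{-k-2}$, where
\[A=\tfrac1{12}k\eta\,\zeta(k+1),\qquad B=2k(k+1)\eta D,\qquad C=k(k+1)(k+2)JD.\]
By \eqref{eq:zeta} we have $k\zeta(k+1)\leq\frac53$ for $k<1$, and by \eqref{eq:cos} we have $k\eta\leq(1+s)(1-s^2)\leq\frac{32}{27}$. This gives the following upper bounds:
\[\begin{array}{c|ccc}
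&A&B&C\\\hline
0<k<1&0.139&0.053k&0.159k\\
k=1&0.138&0.039&0.091\\
1<k\leq2&0.163&0.069&0.364
\end{array}\]
In each case $Cx^{-k-2}\leq\frac{16}9C<Z$. So Lemma~\ref{lem:h} yields
\begin{equation}\label{eq:strip}
\Re(h_k+R_{k,\lambda})(u)\leq h_k(x)+\frac Ax+\frac{B+C}{x^2}.
\end{equation}
In the three cases, the right-hand side is less than $-0.26$, $-0.85$ and $-0.42$ respectively.
\end{proof}

We also need the behaviour for large $u$. If $k>1$, then $|h_k(u)|\sim\zeta(k)|u|^k$ with $\zeta(k)>1.6$. If $k\leq1$, then $|u|^k=o(|h_k(u)|)$. Since $\frac{16}9C<0.65$, for $\beta$ in a bounded subset of $\mathbb C$ we get
\begin{equation}\label{eq:far}
|R_{k,\lambda}(u)+\beta|<\tfrac12|h_k(u)|\qquad(x\geq\tfrac12\sqrt3,\ |u|\text{ sufficiently large}).
\end{equation}

\begin{lem}\label{lem:one}
Let $\lambda\in\R$ and $\beta\in\mathbb C$. If $h_k+R_{k,\lambda}+\beta$ has negative real part on the line $x=1$, then it has exactly one zero with $x>1$, and this zero is simple.
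\end{lem}
\begin{proof}
For $0\leq t\leq1$, the function $h_k+t(R_{k,\lambda}+\beta)$ has negative real part on $x=1$, since this holds for $t=0$ and $t=1$. By \eqref{eq:far} it has no zeros with large $|u|$. So the number of zeros with $x>1$ is that of $h_k$. The function $h_k(u)/u$ is a non-constant affine function of $u^s$ or of $\log u$, hence injective on the right half plane. It is negative at $u=1$ and positive for large real $u$. So it has exactly one zero, which is simple and has $x>1$.
\end{proof}

\subsection{The case \texorpdfstring{$k\neq1$}{k not 1}}
\begin{proof}[Proof of Theorem~\ref{thm:1}(ii) and (iii)]
Let $0<k\leq2$, $k\neq1$. By \eqref{eq:beta} and Lemma~\ref{lem:expansion}, $E_k(\gamma\tau)$ is a non-zero multiple of $h_k+R_{k,\lambda}+\beta$ with $\beta\in\ii\R$. By Lemmas~\ref{lem:strip} and~\ref{lem:one}, at each rational cusp there is no zero with $\frac12\sqrt3\leq x\leq1$, and a single simple zero with $x>1$. It remains to consider $\Im\tau\geq\frac12\sqrt3$, where
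\begin{equation}\label{eq:high}
\Bigl|\sum_{n\geq1}\sigma_{k-1}(n)q^n\Bigr|\leq\sum_{n\geq1}\sigma_1(n)e^{-\pi\sqrt3n}<0.005.
\end{equation}
As $Z\geq\frac12$ and $\Gamma(k)>\frac12$, we have $|c_k|=(2\pi)^k|s|/(Z\,\Gamma(k))<160$. So $E_k$ has no zeros there. This proves (ii).

For (iii), note that $E_0=1$. If $k<0$, then
\[\GG_k(\tau)=\frac12\sum_{n\geq1}n^{k-1}\,\frac{1+q^n}{1-q^n},\]
and every term has positive real part. By \eqref{eq:beta}, $E_k$ has no zeros.
\end{proof}

\subsection{The case \texorpdfstring{$k=1$}{k=1}}
Write $W=W_1$ and $R_\lambda=R_{1,\lambda}$. For $t\in\R$, Lemma~\ref{lem:expansion} reads
\begin{equation}\label{eq:wt1}
\frac{2\pi}{|c|}\bigl(\GG_1(\gamma\tau)+t\bigr)=u(\log u-L)+R_\lambda(u)+2\ii W(\lambda)+\frac{2\pi t}{|c|}.
\end{equation}
The series $\GG_1^+$ corresponds to $t=\frac12$.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
The statement for $\GG_1$ follows as above from Lemmas~\ref{lem:strip} and~\ref{lem:one} and the bound \eqref{eq:high}, which also holds for $k=1$.

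Now let $0\leq t\leq\frac12$. If $|c|\geq4$, then $2\pi t/|c|\leq\frac\pi4<0.85$. So at such a cusp $\GG_1+t$ has a single simple zero in the Ford disc, and no zero with $\frac12\sqrt3\leq x\leq1$. Call all zeros in the $q$-disc outside these Ford discs \emph{exceptional}. An exceptional zero has $|q|\leq e^{-\pi\sqrt3}$, or has $x\geq\frac12\sqrt3$ at one of the cusps $0,\frac13,\frac12,\frac23$. By \eqref{eq:far}, the exceptional zeros therefore stay in a compact part of the $q$-disc as $t$ varies. They never meet the boundary of a Ford disc with $|c|\geq4$. So their number, with multiplicity, does not depend on $t$, and $t=0$ shows that it is four. It remains to find these four zeros for $t=\frac12$.

\emph{The case $|c|=3$.} Here $2V_2(\lambda)=\zeta(2)\bigl(\frac19\cdot\frac16-\frac89\cdot\frac1{18}\bigr)>-0.051$. So \eqref{eq:strip} holds with $0.051$ in place of $A$. On the line $x=1$, the real part of \eqref{eq:wt1} is then at most $-L+0.051+0.130+\frac\pi3<0$. By Lemma~\ref{lem:one}, the Ford discs at $\frac13$ and $\frac23$ each contain a single simple zero.

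\emph{The case $|c|=2$.} Here $W(\lambda)=V_3(\lambda)=0$ and $2V_2(\lambda)=-\frac1{48}\zeta(2)=-0.0342\ldots$ So \eqref{eq:wt1} equals
\[\Psi(u)=h_1(u)+\frac\pi2+\frac{\zeta(2)}{48u}+\delta(u),\qquad|\delta(u)|\leq\frac{0.091|u|}{x^3}.\]
As $\GG_1^+$ has real coefficients, $\Psi(\overline u)=\overline{\Psi(u)}$. For $u=1+\ii v$ we have
\[\Re h_1=\log|u|-L-v\arctan v,\qquad\Im h_1=v(\log|u|-L)+\arctan v,\]
with $v$-derivatives $-\arctan v$ and $\log|u|+1-L$ respectively. We distinguish three ranges.
\begin{itemize}
\item For $0\leq v\leq0.6$ we have $\Re\Psi\geq\Re h_1+\frac\pi2-0.091|u|>0$. Indeed, this bound decreases, and it exceeds $0.03$ at $v=0.6$.
\item For $0.6\leq v\leq1.05$ we have $\Im\Psi\leq\Im h_1-0.034v/|u|^2+0.091|u|<0$. Indeed, this bound is convex, less than $-0.03$ at $v=0.6$, and less than $-0.008$ at $v=1.05$.
\item For $v\geq1.05$ we have $\Re\Psi\leq\Re h_1+\frac\pi2+0.035/|u|^2+0.091|u|<0$. Indeed, this bound decreases, and it is less than $-0.019$ at $v=1.05$.
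\end{itemize}
Since $\Psi(u)\sim u\log u$ for large $|u|$, the continuous argument of $\Psi(1+\ii v)$ goes from $0$ to $-\frac{3\pi}2$ as $v$ goes from $0$ to $\infty$. On the positively oriented boundary of a large half disc in $x\geq1$, the line thus contributes $3\pi+o(1)$ to the variation of the argument, and the semicircle $\pi+o(1)$. So $\Psi$ has two zeros with $x>1$. For real $u\geq1$ we have $\Psi(u)\geq-e^{L-1}+\frac\pi2-0.091>0$. Hence the two zeros are non-real, conjugate and simple.
\end{proof}

Up to a factor $\frac\pi{2|c|}$, the number $W(\lambda)$ is the Vasyunin cotangent sum; see \cite{BC13}, and \cite{Bet15} for its value distribution. We only need the following property, for which we give a direct proof.

\begin{lem}\label{lem:dense}
For all $\lambda_0,\omega\in\R$ there are rationals $\lambda_j\to\lambda_0$, with denominators tending to infinity, such that $W(\lambda_j)\to\omega$.
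\end{lem}
\begin{proof}
Take a reduced fraction $\frac pr$ close to $\lambda_0$, with $r$ large. As $W$ is odd, we may change the signs of $\lambda_0$, $\omega$ and $p$ if necessary, and assume $\omega\leq W(\frac pr)$. For each $n\geq r$ there is a reduced fraction $\frac PQ=\frac pr+\frac1{rQ}$ with $nr<Q<(n+1)r$. For $0<m<Q$ we have
\[\saw{mP/Q}=\saw{mp/r}+\frac m{rQ}-\begin{cases}\frac12&\text{if }r\mid m,\\0&\text{otherwise.}\end{cases}\]
The partial sums of $\saw{mp/r}$ are $O(r)$. By this identity and periodicity, those of $\saw{mP/Q}$ are $O(r+Q/r)$. As $Q>r^2$, partial summation shows that the terms with $m\geq Q$ contribute $O(1/r)$ to both $W(\frac pr)$ and $W(\frac PQ)$. Summing the identity against $\frac1m$ therefore gives
\[W\Bigl(\frac PQ\Bigr)=W\Bigl(\frac pr\Bigr)-\frac{\log n}{2r}+O\Bigl(\frac1r\Bigr),\]
with an absolute implied constant. For a suitable $n\geq r$ this is $\omega+O(r^{-1}\log r)$.
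\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
By Theorem~\ref{thm:3} we have $N_\lambda(f)\leq1$, except possibly if $f=\GG_1^+$ and $|c|=2$. In that case the two zeros lie strictly on opposite sides of the line $\Re\tau=\lambda$. As $|\lambda|\geq\frac12$, at most one of them lies in $\FD$.

If $|c|\geq3$, let $u_\lambda$ be the unique zero of \eqref{eq:wt1} with $x>1$, where $t=0$ or $t=\frac12$ according to $f$. The corresponding $\tau$ has real part $\lambda-\Im u_\lambda$. So $N_\lambda(f)=1$ if $|\lambda-\Im u_\lambda|<\frac12$, and $N_\lambda(f)=0$ if $|\lambda-\Im u_\lambda|>\frac12$.

Let $\lambda_0,v_0\in\R$. On the line $v=v_0$, the real part of $h_1+R_{\lambda_0}$ is negative at $x=1$ and positive for large $x$. So there are $u_0=x_0+\ii v_0$ with $x_0>1$ and $\omega\in\R$ such that $h_1(u_0)+R_{\lambda_0}(u_0)+2\ii\omega=0$. Choose $\lambda_j$ as in Lemma~\ref{lem:dense}. Since $V_2$ and $V_3$ are uniformly continuous, the right-hand side of \eqref{eq:wt1} for $\lambda=\lambda_j$ converges to $h_1+R_{\lambda_0}+2\ii\omega$, locally uniformly in $u$. By Hurwitz's theorem, $u_{\lambda_j}\to u_0$, and so $\lambda_j-\Im u_{\lambda_j}\to\lambda_0-v_0$. For large $j$, the choice $v_0=\lambda_0$ gives $N_{\lambda_j}(f)=1$, and the choice $v_0=\lambda_0+1$ gives $N_{\lambda_j}(f)=0$.
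\end{proof}

\end{document}
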